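\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}

\title{Jacobi bundles, coisotropic ideals and the BFV-complex}
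\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a BFV-complex to every coisotropic ideal of a Jacobi manifold, with no smoothness or finiteness assumption. It is unique up to stable equivalence, and its cohomology is canonical. It controls the flat formal deformations of the ideal. After the addition of contractible pairs, its proper Maurer--Cartan elements classify all coisotropic ideals of the ambient manifold, as well as their Hamiltonian and Jacobi equivalence classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Jacobi structure is a Lie bracket on the sections of a line bundle which is a first order differential operator in each argument. The notion goes back to Kirillov~\cite{Ki} and Lichnerowicz~\cite{Li}. It covers Poisson, contact and locally conformal symplectic geometry at once.

The constraint sets that one reduces in these geometries are coisotropic, but they need not be smooth. Zero sets of moment maps often have singularities, and families of coisotropic submanifolds have singular and even non-reduced limits. The natural object is therefore a coisotropic \emph{ideal}.

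The method of Batalin, Fradkin and Vilkovisky~\cite{BV,BF} encodes constraints in a differential graded Poisson algebra. For a coisotropic submanifold $S$ of a Poisson manifold, Sch\"atz~\cite{Sc1,Sc2} showed that this BFV-complex describes the coisotropic submanifolds near $S$. L\^e, Tortorella and Vitagliano~\cite{LTV} proved existence, uniqueness and control of deformations for submanifolds of Jacobi manifolds (see also~\cite{To}). Their theorem is our starting point. It requires $S$ to be smooth, and it only sees deformations that are sections of a fixed tubular neighborhood. Its Maurer--Cartan (MC) elements are selected by a condition referring to that neighborhood (cf.~\cite[Remark 3.23]{SZ}).

As far as we know, BFV-complexes of singular ideals have only been studied in the Poisson case. Their existence, with ghosts for ghosts, is proved in~\cite{FHST,St,He,ML}. Independence of the Tate resolution was known under regularity conditions on the constraints~\cite{FHST,St}. M\"uller-Lennert~\cite{ML} proved it for all coisotropic ideals in the polynomial algebra of a symplectic vector space, adapting the work of Felder and Kazhdan~\cite{FK} on the Lagrangian formalism. Derived geometry offers a homotopical counterpart through relative polyvector fields~\cite{MS}, whereas we deal with strict models and strict isomorphisms. On the side of deformations, Sevenheck and van Straten~\cite{SvS} introduced a complex computing the first order deformations of a singular Lagrangian variety. They asked for a modification that also contains the obstructions to flat deformations.

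Our main result extends the theorem of~\cite{LTV} to \emph{all} coisotropic ideals of \emph{all} Jacobi manifolds. The ideal may be singular, non-reduced or infinitely generated. It has a BFV-complex (Theorem~\ref{thm:existence}), unique up to stable equivalence (Theorem~\ref{thm:stable}). The cohomology is determined up to a canonical isomorphism, and in degree zero it is the reduced algebra (Theorems~\ref{thm:reduction} and~\ref{thm:canonical}). For a submanifold we recover the complex of~\cite{LTV} up to quasi-isomorphism (Theorem~\ref{thm:smooth}). Apart from this last one, these results hold for every Poisson algebra in characteristic zero. In particular the symplectic hypothesis of~\cite{ML} can be removed.

The formal MC elements of any BFV-complex classify the flat coisotropic deformations of the ideal (Theorem~\ref{thm:formal}). For affine varieties and for germs, this provides a complex of the kind asked for in~\cite{SvS}.

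The non-formal theory becomes global. Call an MC element \emph{proper} if the Koszul--Tate differential that it defines has no cohomology in negative degrees. After adding contractible pairs to any BFV-complex, its proper MC elements modulo gauge transformations correspond bijectively to all coisotropic ideals of the ambient manifold. The bijection respects Hamiltonian equivalence, Jacobi equivalence and flat smooth families (Theorem~\ref{thm:global}, Corollaries~\ref{cor:global} and~\ref{cor:families}). This is new for smooth submanifolds too: a single complex, with finitely many ghosts in each degree, classifies all closed coisotropic submanifolds. The price is that ghosts of all degrees are used. Properness is automatic for formal MC elements, and cannot be dropped for non-formal ones (Remark~\ref{rem:sharp}).

Several of our tools are borrowed. For a fixed resolution we use the step-by-step method of~\cite{St}, with the filtration of~\cite{FK,ML}. Stable equivalence and the stable isomorphism of Tate resolutions come from~\cite{FK}. The main additional point is that resolutions can be compared by elementary automorphisms, as in Whitehead's lemma, and that these are induced by Hamiltonian flows whatever the bracket on the base is. A stable range argument, in the spirit of Warfield~\cite{Wa}, then shows that one stabilization serves for all ideals at once.

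Section~\ref{sec:ideals} fixes the setting, and Section~\ref{sec:graded} introduces the graded Jacobi structure and its gauge group. BRST charges are treated in Section~\ref{sec:charges} and the BFV-complex in Section~\ref{sec:BFV}. Section~\ref{sec:def} is devoted to deformations, and Section~\ref{sec:example} to an example in contact geometry. Two appendices contain a lemma on modules and a Darboux lemma.

\section{Jacobi bundles and coisotropic ideals}\label{sec:ideals}

Throughout, $\kk$ is a field of characteristic zero, and manifolds are second countable.

\begin{definition}
A \emph{homogeneous Poisson algebra} is a unital Poisson $\kk$-algebra $P=\bigoplus_{w\in\mathbb Z}P_w$, graded by \emph{weight}, such that
\[
P_vP_w\subset P_{v+w},\qquad \{P_v,P_w\}\subset P_{v+w-1},\qquad P_1P_{-1}=P_0 .
\]
We set $A:=P_0$. All ideals and $P$-modules are weight-graded.
\end{definition}

Since $1\in P_{w-1}P_{1-w}$ for every $w$, a $P$-module is generated by its part of weight one.

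\begin{example}\label{ex:poissonization}
Let $(M,L,J)$ be a Jacobi manifold. The bracket $J$ on $\Gamma(L)$ extends uniquely to a Poisson bracket on $P=\bigoplus_w\Gamma(L^{\otimes w})$. This is the usual Poissonization~\cite{Ki,Ma}. Here $A=C^\infty(M)$, and the weight-preserving Poisson automorphisms of $P$ are the automorphisms of $(M,L,J)$. Whenever a Jacobi manifold is given, $P$ denotes this algebra.
\end{example}

\begin{remark}
An ordinary Poisson algebra $B$ gives the example $B[\tau^{\pm1}]$, with $\{f\tau^v,g\tau^w\}=\{f,g\}\tau^{v+w-1}$. Equivalently, one may erase the weights from all algebraic statements and proofs below.
\end{remark}

\begin{definition}
An ideal $I\subset P$ is \emph{coisotropic} if $\{I,I\}\subset I$. Its \emph{reduced algebra} is $N(I)/I$, where $N(I)=\{f\in P:\{I,f\}\subset I\}$. We write $\Gamma_I:=I\cap P_1$.
\end{definition}

By the Leibniz rule, $I$ is coisotropic iff $\Gamma_I$ is a Lie subalgebra. Thus a coisotropic ideal of $(M,L,J)$ amounts to a submodule of $\Gamma(L)$ closed under the Jacobi bracket. The ideal $I_S$ of a closed submanifold is coisotropic iff $S$ is. Further examples are the square of any ideal, any product of coisotropic ideals, and the ideal of sections vanishing to infinite order on any closed set.

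\section{Graded Jacobi structures with ghosts for ghosts}\label{sec:graded}

\subsection{Ghosts and antighosts}

A \emph{ghost spectrum} is a set $\Sigma=\bigsqcup_{n\ge1}\Sigma_n$. We write $|a|=n$ for $a\in\Sigma_n$, and say that $\Sigma$ has \emph{finite type} if every $\Sigma_n$ is finite. To each $a$ we attach an \emph{antighost} $p_a$, of degree $-|a|$ and weight $1$, and a \emph{ghost} $\xi^a$, of degree $|a|$ and weight $0$. Let $T=P[p_a]$ be the free graded commutative $P$-algebra on the antighosts. Let $T_{<n}$ be the subalgebra generated by those with $|a|<n$.

Denote by $\xi^\alpha$ the monomials in the ghosts and by $|\alpha|$ their degrees. Let $X^j_w$ be the space of all formal sums
\[
x=\sum_\alpha x_\alpha\xi^\alpha,\qquad x_\alpha\in T\ \text{of degree } j-|\alpha|\text{ and weight }w .
\]
We give it the product topology, with $T$ discrete, and set $X=X(\Sigma)=\bigoplus_{j,w}X^j_w$.

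Extend the bracket of $P$ by $\{\xi^a,p_a\}=1$, the brackets of all other pairs of generators involving a ghost or an antighost being zero. A term of $\{x,y\}$ either uses the bracket of $P$, or contracts a ghost of one argument with an antighost of the other. A monomial has finitely many divisors, and a coefficient involves finitely many antighosts. So each coefficient of $xy$ and of $\{x,y\}$ is a finite sum, and is a locally constant function of $(x,y)$. Finite sums are dense, hence $X$ is a graded Poisson algebra with continuous operations.

The part $\g:=X_1$ of weight one is a graded Lie algebra. In the case of Example~\ref{ex:poissonization} it is the space of sections of a graded Jacobi bundle. Since our ghost bundles are trivial, no lifting procedure is needed to define its bracket.

We use two filtrations. Let $\F_m$ consist of the sums with $|\alpha|\ge m$ throughout, and $\N_k$ of the sums whose monomials contain at least $k$ ghosts. Then
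\[
X^j\subset\F_j,\qquad \N_k\subset\F_k,\qquad \N_1=\F_1,\qquad X/\N_1=T .
\]
Write $\pr:X^0\to P$ for the projection and put $\n:=\g^0\cap\N_1$.

For $x\in\N_1$ let $\delta_x$ be the $P$-linear derivation of $T$ sending $p_a$ to the coefficient of $\xi^a$ in $x$. It is the map induced by $\{x,-\}$ on $X/\N_1$. Hence $\delta_{\{x,y\}}=[\delta_x,\delta_y]$, and $\delta_x=0$ iff $x\in\N_2$. We also let $\delta_x$ act on $X$ coefficientwise.

\begin{lemma}\label{lem:filtration}\leavevmode
\begin{enumerate}
\item $\{\N_k,\N_l\}\subset\N_{k+l-1}$ and $\{\F_m,X^j\}\subset\F_{m+\min(j,0)}$. In particular $\pr$ is a Poisson map.
\item $\{\F_m\cap\N_2,\F_m\cap\N_2\}\subset\F_{m+1}$.
\item If $\Omega\in X^1$ and $x\in\F_m$, then $\{\Omega,x\}\equiv\delta_\Omega x \bmod\F_{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A contraction removes one ghost from one argument and keeps all ghosts of the other. This gives (2) and the first part of (1).

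If $y\in X^j$ and $y_\beta$ contains $p_a$, then $|\beta|\ge j+|a|$. So contracting a ghost of $x\in\F_m$ with an antighost of $y$ gives an element of $\F_{m+j}$. All other terms of $\{x,y\}$ keep the ghosts of $x$. This proves (1).

In (3), the same estimate with $j=1$ applies to the terms contracting a ghost of $x$. The other terms keep the ghosts of $x$. They lie in $\F_{m+1}$ unless no ghost of $\Omega$ survives, and those in which none survives add up to $\delta_\Omega x$.
\end{proof}

\subsection{Gauge transformations}

An \emph{automorphism} of $X$ is a linear bijection, continuous with continuous inverse, which preserves degree, weight, product and bracket. It preserves $\N_1$, the closure of the ideal generated by the elements of positive degree. So it induces automorphisms of $T$ and of $P=T^0$.

An element $c\in\n$ is \emph{elementary} if $c=\sum_{a\in E}c_a\xi^a$ for some $E\subset\Sigma$, where no $c_a$ contains an antighost $p_b$ with $b\in E$. We call $c\in\n$ \emph{admissible} if it is elementary or lies in $\N_2$.

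\begin{lemma}\label{lem:exp}
If $c$ is admissible, then $(\ad c)^kx\to0$ for all $x$, and $e^{\ad c}$ is an automorphism. If the $c_i\in\F_{m_i}$ are admissible and $m_i\to\infty$, then the product $\cdots e^{\ad c_2}e^{\ad c_1}$ converges to an automorphism.
\end{lemma}

\begin{proof}
For $c\in\N_2$ the operator $\ad c$ raises the number of ghosts, so the first claim is clear.

Let $c$ be elementary, and write $\ad c=\delta_c+v$. The derivation $\delta_c$ is locally nilpotent on $T$, since it lowers the number of antighosts indexed by $E$. The operator $v$ raises the number of ghosts indexed by $E$ by exactly one. Each coefficient of $vx$ depends on a finite set of coefficients of $x$, and this set is independent of $x$. Hence every monomial lies in a finite set $Z$ of monomials such that $\ad c$ induces an operator on $\prod_{\alpha\in Z}T\xi^\alpha$. This operator is triangular with $\delta_c$ on the diagonal, so it is locally nilpotent. Thus $(\ad c)^kx\to0$, and $e^{\pm\ad c}$ are continuous. As exponentials of derivations, they preserve the product and the bracket.

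By Lemma~\ref{lem:filtration}(1), $e^{\pm\ad c_i}$ preserves every $\F_m$, and on $X^j$ it is the identity modulo $\F_{m_i+\min(j,0)}$. So the partial products and their inverses are eventually constant modulo each $\F_m$, uniformly on $X^j$. Their limits are mutually inverse automorphisms.
\end{proof}

The \emph{gauge group} is the group generated by the products in Lemma~\ref{lem:exp}. Its elements induce the identity on $P$. A gauge transformation extends to any larger ghost spectrum and to any extension of $P$, by using the same elements $c_i$.

\begin{lemma}\label{lem:log}
Let $\partial$ be a weight-preserving derivation of the product and of the bracket of $P$, extended to $X$ by $\partial p_a=\partial\xi^a=0$. For every gauge transformation $g$ there is $\kappa(g)\in\n$ with $\partial g-g\partial=\ad(\kappa(g))\,g$.
\end{lemma}

\begin{proof}
For admissible $c$, the usual formula $\kappa(e^{\ad c})=\sum_{k\geq0}(\ad c)^k(\partial c)/(k+1)!$ converges by Lemma~\ref{lem:exp}. Moreover we can take $\kappa(g'g)=\kappa(g')+g'\kappa(g)$ and $\kappa(g^{-1})=-g^{-1}\kappa(g)$. In an infinite product, the $i$-th factor changes $\kappa$ by an element of $\F_{m_i}$, so the identity passes to the limit.
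\end{proof}

\section{BRST charges}\label{sec:charges}

\subsection{Existence and uniqueness: the statements}

A \emph{resolution} of an ideal $I$ on $\Sigma$ is a $P$-linear derivation $\delta$ of $T$, of degree $1$ and weight $0$, such that
\[
\delta^2=0,\qquad \delta(T^{-1})=I,\qquad H^j(T,\delta)=0\quad\text{for }j<0 .
\]
Put $H_1(\delta):=\Gamma_I$. For $n\ge2$ let $H_n(\delta)$ be the part of weight one of $H^{1-n}(T_{<n},\delta)$. A differential $\delta$ is a resolution of $I$ iff, for every $n$, the classes of the $\delta p_a$ with $a\in\Sigma_n$ generate the $A$-module $H_n(\delta)$. Choosing such generators inductively is Tate's construction~\cite{Ta}. It shows that every ideal has a resolution, and that a resolution constructed up to some degree can be continued.

\begin{definition}
A \emph{charge} is an element $\Omega\in\g^1$ with $\{\Omega,\Omega\}=0$. Then $\delta_\Omega^2=0$, and we set $I_\Omega:=\delta_\Omega(T^{-1})$. The charge is \emph{proper}, or a \emph{BRST charge of $I_\Omega$}, if $\delta_\Omega$ is a resolution of $I_\Omega$.
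\end{definition}

An automorphism $\Phi$ of $X$ intertwines $\delta_\Omega$ and $\delta_{\Phi\Omega}$. So it preserves properness, and
\begin{equation}\label{eq:equivariance}
I_{\Phi\Omega}=\bar\Phi(I_\Omega),
\end{equation}
where $\bar\Phi$ is the induced automorphism of $P$.

\begin{theorem}[Existence]\label{thm:existence}
Let $\delta$ be a resolution of $I$. There is a charge $\Omega$ with $\delta_\Omega=\delta$ iff $I$ is coisotropic. Any two such charges are gauge equivalent.
\end{theorem}

Given a ghost spectrum $U$, let $U^+$ be a copy of $U$ with all degrees raised by one. The \emph{stabilization} of $(\Sigma,\Omega)$ by $U$ is
\[
\Sigma^U:=\Sigma\sqcup U\sqcup U^+,\qquad \Omega^U:=\Omega+\sum_{u\in U}p_u\xi^{u^+}.
\]
It tensors $(T,\delta_\Omega)$ with the algebra $\kk[p_u,p_{u^+}]$, where $\delta p_{u^+}=p_u$. This algebra has cohomology $\kk$, so neither properness nor the ideal changes.

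An \emph{equivalence} is the composite of a gauge transformation and a relabeling, that is, an isomorphism induced by a degree-preserving bijection of spectra. A \emph{stable equivalence} from $(\Sigma,\Omega)$ to $(\Sigma',\Omega')$ is an equivalence taking some $\Omega^U$ to some $\Omega'^{\,U'}$.

\begin{theorem}[Uniqueness]\label{thm:stable}
Any two BRST charges of the same ideal are stably equivalent. If both spectra have finite type, then $U$ and $U'$ can be chosen of finite type.
\end{theorem}

\subsection{Existence and uniqueness: the proofs}

For $x\in\F_m$, write $x_{[m]}$ for the sum of its terms with $|\alpha|=m$.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $\Omega$ be a charge and $d=\{\Omega,-\}$. Then $I_\Omega=\pr(dX^{-1})$. Since $\{dx,dy\}=d\{x,dy\}$ and $\pr$ is Poisson, $I_\Omega$ is coisotropic.

Conversely, let $I$ be coisotropic, and start from $\Omega=\sum_a(\delta p_a)\xi^a$. Whenever $\delta_\Omega=\delta$, the element $C=\{\Omega,\Omega\}$ lies in $\N_2\subset\F_2$, because $\delta_C=2\delta^2=0$. Suppose that $C\in\F_m$ with $m\ge2$. The Jacobi identity $\{\Omega,C\}=0$ and Lemma~\ref{lem:filtration}(3) give $\delta C_{[m]}=0$. If $m>2$, the coefficients of $C_{[m]}$ have negative degree. At the initial step $m=2$, they are multiples of the brackets $\{\delta p_a,\delta p_b\}$ with $|a|=|b|=1$, so they lie in $I$. In both cases $C_{[m]}=-2\delta c$ for some $c\in\g^1\cap\F_m\cap\N_2$. By Lemma~\ref{lem:filtration},
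\[
\{\Omega+c,\Omega+c\}\equiv C+2\delta c\equiv0\mod\F_{m+1}.
\]
Replace $\Omega$ by $\Omega+c$ and iterate. The limit is the required charge.

Now let $\Omega$ and $\Omega'$ be two such charges. Then $v=\Omega'-\Omega$ lies in $\N_2\cap\F_m$ for some $m\ge2$. From $\{\Omega+\Omega',v\}=0$ we get $\delta v_{[m]}=0$. The coefficients of $v_{[m]}$ have degree $1-m<0$, so $v_{[m]}=-\delta c$ with $c\in\n\cap\F_m\cap\N_2$. Since $\{c,\Omega\}\in\F_m\cap\N_2$, Lemma~\ref{lem:filtration} gives
\[
e^{\ad c}\Omega\equiv\Omega-\delta c\equiv\Omega'\mod\F_{m+1},
\]
and $e^{\ad c}\Omega$ still induces $\delta$. Iterate and apply Lemma~\ref{lem:exp}.
\end{proof}

The next proposition is the source of both Theorem~\ref{thm:stable} and Theorem~\ref{thm:global}.

\begin{proposition}\label{prop:comparison}
Let $\Omega$ and $\Omega'$ be BRST charges of $I$ on the same spectrum $\Sigma$, with resolutions $\delta$ and $\delta'$. Suppose that for each $n$ one of the following holds:
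\begin{enumerate}
\item[(a)] for every $a\in\Sigma_n$, either $\delta p_a=0$ or $\delta'p_a=0$;
\item[(b)] $A=C^\infty(M)$, the module $H_n(\delta')$ is generated by $m$ elements for some cardinal $m$, and $|\Sigma_n|>2m+\dim M$.
\end{enumerate}
Then $\Omega$ and $\Omega'$ are gauge equivalent.
\end{proposition}

\begin{proof}
Let $c=\sum_{a\in E}c_a\xi^a$ be elementary with $E\subset\Sigma_n$. Then $c\in\F_n$. The automorphism $e^{\ad c}$ induces on $T$ the map $e$ which sends $p_a$ to $p_a+c_a$ for $a\in E$ and fixes the other antighosts. It replaces $\delta$ by $e\delta e^{-1}$. Thus:
\begin{itemize}
\item $\delta p_a$ is replaced by $\delta p_a-\delta c_a$ for $a\in E$;
\item $\delta p_a$ is unchanged for all other $a$ with $|a|\le n$;
\item $\delta p_a$ is replaced by $e(\delta p_a)$ for $|a|>n$, so (a) is preserved in higher degrees.
\end{itemize}

Assume inductively that $\delta=\delta'$ on $T_{<n}$. The families $[\delta p_a]$ and $[\delta'p_a]$, for $a\in\Sigma_n$, generate the same module $H_n(\delta')$. By Lemma~\ref{lem:moves}, finitely many moves take the first to the second. Each move is realized by an elementary $c$ whose coefficients $c_a$ are $A$-linear combinations of the $p_b$ with $b\in\Sigma_n\setminus E$.

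After these moves, $\delta p_a-\delta'p_a=\delta c_a$ with $c_a\in T_{<n}$ for all $a\in\Sigma_n$. (For $n=1$ the difference is zero.) One more elementary transformation, with $E=\Sigma_n$, gives $\delta=\delta'$ on $T_{<n+1}$.

Stage $n$ uses finitely many elements of $\F_n$. So the product $g$ of all these transformations converges, and $\delta_{g\Omega}=\delta'$. Theorem~\ref{thm:existence} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Set $U_0=U'_0=\emptyset$ and
\begin{equation}\label{eq:U}
U_n:=\Sigma'_n\sqcup(U'_{n-1})^+,\qquad U'_n:=\Sigma_n\sqcup(U_{n-1})^+ .
\end{equation}
In degree $n$, both $\Sigma^U$ and $\Sigma'^{\,U'}$ are identified with $U'_n\sqcup U_n$. The differential of $\Omega^U$ vanishes on the antighosts indexed by $U_n$, and that of $\Omega'^{\,U'}$ on those indexed by $U'_n$. So Proposition~\ref{prop:comparison}(a) applies.
\end{proof}

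\section{The BFV-complex of a coisotropic ideal}\label{sec:BFV}

\begin{definition}
A \emph{BFV-complex} of a coisotropic ideal $I$ is a differential graded Lie algebra $(\g,\{-,-\},d)$, where $d=\{\Omega,-\}$ for a BRST charge $\Omega$ of $I$.
\end{definition}

We prove our statements for the whole differential graded Poisson algebra $(X,d)$. They preserve weights, so they restrict to $\g$.

\subsection{Homological reduction}

Let $K^j\subset X^j$ consist of those $x$ whose coefficients of degree zero lie in $I$. Thus
\[
(X/K)^j=\prod_{|\alpha|=j}(P/I)\,\xi^\alpha .
\]

\begin{lemma}\label{lem:K}
$K$ is a subcomplex, and every cocycle in $K\cap\F_m$ is the differential of an element of $K\cap\F_m$. In particular $X\to X/K$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $x\in K^j$ and $\delta=\delta_\Omega$. Then $x_{[j]}=\delta y$ for some $y\in\F_j$, so $x'=x-dy\in\F_{j+1}$. Hence $dx=dx'\equiv\delta x'\bmod\F_{j+2}$, and $dx\in K$.

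Now let $x\in K^j\cap\F_m$ be a cocycle. We may assume $m\ge j$. The coefficients of $x_{[m]}$ are $\delta$-closed, and they have negative degree or lie in $I$. So $x_{[m]}=\delta y$ with $y\in\F_m\cap X^{j-1}\subset K$. Then $x-dy$ is a cocycle in $K\cap\F_{m+1}$. Iterate and sum the resulting series.
\end{proof}

\begin{theorem}\label{thm:reduction}
We have $H^j(X,d)=0$ for $j<0$, and $\pr$ induces a Poisson isomorphism $H^0(X,d)\simeq N(I)/I$.
\end{theorem}

\begin{proof}
The complex $X/K$ vanishes in negative degrees. Its first differential sends $f\in P/I$ to $\sum_{|a|=1}\{\delta p_a,f\}\xi^a$, and these $\delta p_a$ generate $I$.
\end{proof}

\subsection{Invariance of the BFV-complex}

\begin{lemma}\label{lem:stabilization}
The inclusion $X(\Sigma)\to X(\Sigma^U)$ is a morphism of differential graded Poisson algebras and a homotopy equivalence of complexes.
\end{lemma}

\begin{proof}
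The first claim is clear. We have $dp_{u^+}=p_u$ and $d\xi^u=\pm\xi^{u^+}$. Let $h$ be the continuous derivation with $hp_u=p_{u^+}$ and $h\xi^{u^+}=\pm\xi^u$, vanishing on the other generators. With the appropriate signs, $[d,h]$ is the derivation counting the new variables. It commutes with $d$ and $h$, has kernel $X(\Sigma)$, and is invertible on the complementary subcomplex of terms containing a new variable.
\end{proof}

By Theorem~\ref{thm:stable}, any two BFV-complexes of $I$ are therefore quasi-isomorphic. More is true, in analogy with~\cite{FK}.

\begin{theorem}\label{thm:canonical}
The isomorphism between the cohomologies of two BFV-complexes of $I$ does not depend on the stable equivalence that induces it.
\end{theorem}

\begin{proof}
\textsc{First step: reduction to gauge transformations.} An equivalence extends to any further stabilization without changing the induced map in cohomology. Given two stable equivalences, stabilize each by the pairs in the source of the other, and both by a sufficiently large infinite spectrum. Then they have the same source, and their targets agree up to a relabeling of the added pairs. So it suffices to show that an equivalence $g\sigma$ preserving a BRST charge acts trivially on cohomology. Here $g$ is a gauge transformation and $\sigma$ is a relabeling.

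After another stabilization, $\sigma$ fixes in each degree infinitely many indices, at least as many as it moves. On the span of the antighosts of that degree, up to a summand where it is the identity, it has the form
\[
s\oplus1\oplus1\oplus\cdots=(s\oplus s^{-1}\oplus s\oplus\cdots)(1\oplus s\oplus s^{-1}\oplus\cdots).
\]
Each factor has the form $r\oplus r^{-1}$ plus an identity summand. By Whitehead's lemma it is a finite product of block unitriangular matrices. These are induced by elementary elements with constant coefficients. Taking the product over all degrees, we see that $\sigma$ is a gauge transformation.

\textsc{Second step.} Let $g$ be a gauge transformation with $g\Omega=\Omega$. Replace each $c_i$ in an expression for $g$ by $tc_i$. This gives a gauge transformation $g_t$ over $P[t]$, with $g_0=\id$ and $g_1=g$. The charge $\Omega_t=g_t\Omega$ is defined over the homogeneous Poisson algebra
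\[
P'=\{f\in P[t]:f(0)=f(1)\}.
\]
With the differential of $\Omega_t$ on the first two terms, there is an exact sequence of complexes
\[
0\longrightarrow P'[p_a]\longrightarrow T[t]\longrightarrow T\longrightarrow0,
\]
whose last map is $x\mapsto x(1)-x(0)$. It shows that $\Omega_t$ is proper over $P'$, with ideal $P'\cap I[t]$. The same holds for the constant charge $\Omega$. Theorem~\ref{thm:stable}, applied over $P'$, gives an equivalence $h_t$ with $h_t\Omega^U=\Omega_t^{U'}$ and $h_0=h_1$.

Then $k_t=h_t^{-1}g_t$ takes $\Omega^{U'}$ to $\Omega^U$. By Lemma~\ref{lem:log}, we have $\dot k_t=\ad(\kappa_t)k_t$ with $\kappa_t\in\N_1$ of degree $0$. Since $k_t\Omega^{U'}$ is constant, $d\kappa_t=0$. Lemma~\ref{lem:K}, applied over $P[t]$, gives $\kappa_t=d\nu_t$. For every cocycle $x$ we obtain
\[
k_1x-k_0x=d\int_0^1\{\nu_t,k_tx\}\,dt ,
\]
where the integral is taken coefficientwise. As $k_0=h_0^{-1}$ and $k_1=h_0^{-1}g$, the map $g$ acts trivially on cohomology.
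\end{proof}

\subsection{The case of a submanifold}

Let $S$ be a closed coisotropic submanifold of $(M,L,J)$, and let $O$ be a tubular neighborhood of $S$. Fix $\chi\in C^\infty(M)$ with $\chi|_S=1$ and support in $O$.

\begin{lemma}\label{lem:restriction}
For every resolution of $I_S$, restriction to $O$ is a homotopy equivalence on $T$, and on $T_{<n}$ for $n\ge2$. It takes a BRST charge of $S$ in $M$ to a BRST charge of $S$ in $O$, and it is a quasi-isomorphism on $X$.
\end{lemma}

\begin{proof}
Multiplication by $\chi$ followed by extension by zero is a cochain map in the opposite direction. Both composites are multiplication by $\chi$. Since $1-\chi=\delta u$ with $u\in T^{-1}$, they are homotopic to the identity. Restriction does not change $P/I_S$, so it is an isomorphism on $X/K$. Now apply Lemma~\ref{lem:K}.
\end{proof}

We recall the construction of~\cite[Sections 3--5]{LTV}, in Poissonized form. The vertical bundle $E\to O$ has a tautological section $\Omega_E$. The underlying algebra is
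\[
Y=\bigoplus_w\Gamma\bigl(\wedge(E\otimes L^*)\otimes\wedge E^*\otimes L^{\otimes w}\bigr).
\]
Its antighosts of weight one form the projective module $Q=\Gamma(E^*\otimes L)$, and its ghosts form the dual module. The bracket is the sum of the contraction bracket $G$ and of terms that do not lower the number of ghosts. Modulo ghosts it restricts to the bracket of $P$. The part of the charge that is linear in the ghosts is $\Omega_E$, and it induces the Koszul resolution of $I_S$ on $O$.

\begin{theorem}\label{thm:smooth}
The BFV-complex of $S$ constructed in~\cite{LTV} is connected to every BFV-complex of $I_S$ by a chain of quasi-isomorphisms of differential graded Poisson algebras.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:restriction} and~\ref{lem:stabilization} and Theorem~\ref{thm:stable}, we may work on $O$ and treat one BFV-complex of $I_S$. Stabilize $Y$ by a countably infinite spectrum $U$ concentrated in degree one. The proof of Lemma~\ref{lem:stabilization} shows that $Y\to Y^U$ is a quasi-isomorphism.

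By the Eilenberg swindle, the direct sum of $Q$ and a free module of countably infinite rank is free. So the module of antighosts of $Y^U$ is free. The algebra $Y^U$ is the space of graded $P$-linear endomorphisms of the symmetric algebra of this module, with the convolution product and the topology of pointwise convergence. The contraction bracket is the continuous $P$-bilinear bracket extending the pairing of the module with its dual. These descriptions use no basis. Hence a choice of basis identifies $Y^U$ with some $X(\Sigma)$, compatibly with the products, the number of ghosts and the contraction brackets.

The transported Poisson bracket satisfies the hypotheses of Lemma~\ref{lem:darboux}. The isomorphism provided by that lemma does not change the charge modulo $\N_2$. It therefore takes it to a BRST charge of $I_S$.
\end{proof}

\section{The BFV-complex and the deformations of a coisotropic ideal}\label{sec:def}

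Fix a BRST charge $\Omega$ of $I$. An element $\omega\in\g^1$ satisfies the MC equation $d\omega+\frac12\{\omega,\omega\}=0$ iff $\Omega+\omega$ is a charge. Automorphisms act on MC elements through their action on $\Omega+\omega$. We call $\omega$ \emph{proper} if $\Omega+\omega$ is.

\subsection{Formal deformations}

Let $(R,\m)$ be a local Artinian $\kk$-algebra with residue field $\kk$. Let $\MC(R)$ be the set of MC elements in $\g^1\otimes\m$. Let $\Def(R)$ be the set of coisotropic ideals $\tilde I\subset P\otimes R$ which reduce to $I$ and whose quotient is flat over $R$.

\begin{theorem}\label{thm:formal}
Every $\omega\in\MC(R)$ is proper. The map $\omega\mapsto I_{\Omega+\omega}$ induces bijections, natural in $R$,
\begin{align*}
\MC(R)/\exp(\n\otimes\m)&\simeq\Def(R),\\
\MC(R)/\exp(\g^0\otimes\m)&\simeq\Def(R)/\exp(P_1\otimes\m).
\end{align*}
\end{theorem}

\begin{proof}
We use the following standard fact. Let $C$ be a complex of flat $R$-modules such that $C/\m C$ is exact at some place. Then $C$ and $\m C$ are exact there, as one sees by filtering by powers of $\m$.

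\textsc{The map is well defined.} By this fact, $\Omega+\omega$ is proper. Its differential makes $T\otimes R$ a free $R$-resolution of the quotient by $I_{\Omega+\omega}$. Hence $\Tor_1^R$ of this quotient with $\kk$ is $H^{-1}(T)=0$, and the quotient is flat. The ideal is coisotropic by Theorem~\ref{thm:existence}.

\textsc{Surjectivity.} Given $\tilde I$, we lift $\delta=\delta_\Omega$ by the classical argument. Suppose that a lift $\tilde\delta$ has been defined on $T_{<n}\otimes R$ so that
\[
T^{1-n}\otimes R\longrightarrow\cdots\longrightarrow T^0\otimes R\longrightarrow(P\otimes R)/\tilde I\longrightarrow0
\]
is a complex. Its terms are flat, and its reduction is exact except possibly at the left end. For $a\in\Sigma_n$, the image of $\delta p_a\otimes1$ under the first arrow is a cycle that vanishes modulo $\m$. So it is also the image of some $u_a\in T^{1-n}\otimes\m$ of weight one. Set $\tilde\delta p_a=\delta p_a-u_a$. The augmented complex obtained in the end has exact reduction, so $\tilde\delta$ is a resolution of $\tilde I$.

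Theorem~\ref{thm:existence}, applied to $P\otimes R$, gives a charge $\tilde\Omega$ inducing $\tilde\delta$. Its reduction induces $\delta$, so some gauge transformation $g$ takes this reduction to $\Omega$. Then $g\tilde\Omega-\Omega\in\MC(R)$ maps to $\tilde I$.

\textsc{Injectivity.} Let $\Omega'$ and $\Omega''$ be deformations of $\Omega$ with the same ideal $\tilde I$. Suppose that $v=\Omega''-\Omega'\in\g^1\otimes\m^i$. Since $\{\Omega'+\Omega'',v\}=0$, the class $\bar v\in\g^1\otimes\m^i/\m^{i+1}$ is a cocycle. The coefficients of degree zero of $v$ lie in $\tilde I\cap(P\otimes\m^i)$, which equals $\m^i\tilde I$ by flatness. Therefore $\bar v\in K^1\otimes\m^i/\m^{i+1}$.

By Lemma~\ref{lem:K}, $\bar v=d\bar c$ for some $c\in\n\otimes\m^i$. Then $e^{-\ad c}\Omega'$ has ideal $\tilde I$ and agrees with $\Omega''$ modulo $\m^{i+1}$. Induction on $i$ proves the first bijection.

The second follows from the first, from~\eqref{eq:equivariance}, and from the decomposition $\g^0=P_1\oplus\n$.
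\end{proof}

In particular, $H^1(\g)$ is the space of flat first order coisotropic deformations modulo the Hamiltonian ones. By the obstruction theory of differential graded Lie algebras~\cite{Man}, $H^2(\g)$ is a complete obstruction space for flat coisotropic deformations.

\subsection{Non-formal deformations: the statements}

From now on $P$ comes from a Jacobi manifold $(M,L,J)$. Pulling $L$ back to $M\times[0,1]$, with the bracket acting at each fixed time, gives another homogeneous Poisson algebra. A \emph{smooth path} in $X$ is an element of the corresponding algebra $X(\Sigma)$.

\begin{definition}
A \emph{Jacobi isotopy} of $X$ is a family of automorphisms $\Phi_t$, with $\Phi_0=\id$, such that $\Phi_t$ and $\Phi_t^{-1}$ take smooth paths to smooth paths. It is \emph{Hamiltonian} if $\dot\Phi_t=\ad(\lambda_t)\Phi_t$ for a smooth path $\lambda_t$ in $\g^0$. Two charges are \emph{Jacobi} (resp.\ \emph{Hamiltonian}) \emph{equivalent} if $\Phi_1$ takes one to the other for such an isotopy.
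\end{definition}

For $\Sigma=\emptyset$ these are the usual isotopies of $(M,L,J)$, and they define the corresponding equivalences of ideals. Both classes of isotopies are closed under composition. Every gauge transformation $g$ is the endpoint of a Hamiltonian isotopy $g_t$ inducing the identity on $P$: replace each $c_i$ by $tc_i$ and apply Lemma~\ref{lem:log}.

Let $b=(b_n)_{n\ge1}$ be a sequence of cardinals. An ideal has \emph{size at most $b$} if it has a resolution with at most $b_n$ antighosts of degree $-n$ for every $n$. For a spectrum $\Sigma$ put
\[
m_n:=\sum_{k\le n}b_k+\sum_{k<n}|\Sigma_k| .
\]
We say that $\Sigma$ is \emph{$b$-large} if $|\Sigma_n|>2m_n+\dim M$ for all $n$. This condition does not involve any particular ideal.

\begin{theorem}\label{thm:global}
Let $\Sigma$ be $b$-large.
\begin{enumerate}
\item Every coisotropic ideal of size at most $b$ has a BRST charge on $\Sigma$.
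\item Any two BRST charges on $\Sigma$ of such an ideal are gauge equivalent.
\item Let $\Omega$ and $\Omega'$ be BRST charges on $\Sigma$ of two such ideals. They are Hamiltonian (resp.\ Jacobi) equivalent iff the ideals are. Every Hamiltonian (resp.\ Jacobi) isotopy of $(M,L,J)$ taking $I_\Omega$ to $I_{\Omega'}$ is induced by one of $X$ taking $\Omega$ to $\Omega'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:global}
Every BFV-complex of a coisotropic ideal of $(M,L,J)$ has a stabilization for which $\omega\mapsto I_{\Omega+\omega}$ induces a bijection
\[
\{\text{proper MC elements}\}/\text{gauge}\;\simeq\;\{\text{all coisotropic ideals of }(M,L,J)\},
\]
as well as bijections between the moduli spaces under Hamiltonian and under Jacobi equivalence.

Every closed coisotropic submanifold has a BFV-complex of finite type for which the same holds with all closed coisotropic submanifolds of $M$ on the right, and the proper MC elements defining them on the left. The number of its ghosts of degree $n$ depends only on $n$ and $\dim M$.
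\end{corollary}

A \emph{smooth family} of coisotropic ideals over a manifold $B$ is a coisotropic ideal $\mathcal I$ of $M\times B$, with the pulled back Jacobi structure. Let $P_B$ be the Poissonization of $M\times B$, and let $\mathcal I_y$ be the restriction of $\mathcal I$ to $M\times\{y\}$. The family is \emph{flat} if
\[
\Tor_i^{P_B}(P_B/\mathcal I,P)=0\qquad\text{for all } i>0,
\]
where $P$ is made a $P_B$-module by restriction to any fiber. For $B=\R$ this says that no $t-y$ is a zero divisor modulo $\mathcal I$. A \emph{smooth family of charges} is a charge over $P_B$.

\begin{corollary}\label{cor:families}
Let $\mathcal I$ be a flat family of size at most $b$, and let $\Sigma$ be $b$-large for $M\times B$. There is a smooth family of proper charges $\Omega_y$ on $\Sigma$ with $I_{\Omega_y}=\mathcal I_y$ for all $y$. At one point $y_0$, the charge $\Omega_{y_0}$ can be any prescribed BRST charge of $\mathcal I_{y_0}$ on $\Sigma$.
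\end{corollary}

\subsection{Non-formal deformations: the proofs}

\begin{lemma}\label{lem:size}\leavevmode
\begin{enumerate}
\item If $\delta$ is any resolution on $\Sigma$ of a coisotropic ideal of size at most $b$, then $H_n(\delta)$ is generated by at most $m_n$ elements.
\item Every ideal has size at most $(|\R|,|\R|,\dots)$.
\item There is a sequence $b$ of integers, depending only on $\dim M$, such that $I_S$ has size at most $b$ for every closed coisotropic submanifold $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\delta'$ be a resolution on a spectrum $\Sigma'$ with $|\Sigma'_k|\le b_k$. By Theorems~\ref{thm:existence} and~\ref{thm:stable}, the stabilizations of $\delta$ and $\delta'$ by the spectra~\eqref{eq:U} are isomorphic as differential graded $P$-algebras. The isomorphism preserves the subalgebras generated in degrees greater than $-n$, so it identifies the modules $H_n$.

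In the stabilization of $\delta'$, the only antighosts of degree $-n$ with non-zero differential are indexed by $\Sigma'_n\sqcup(U'_{n-1})^+=U_n$. So this common module is generated by
\[
|U_n|=|\Sigma'_n|+|\Sigma_{n-1}|+|\Sigma'_{n-2}|+\cdots\le m_n
\]
elements. Finally, $T_{<n}$ is a retract of its stabilization, so $H_n(\delta)$ is a quotient of this module.

(2) We have $|P|\le|\R|$. So Tate's construction needs at most $|\R|$ generators at each step.

(3) Put $k=\dim M$. Recall that a vector bundle of rank $r$ on a $k$-manifold is generated by $r+k$ sections. On a tubular neighborhood $O$, the ideal $I_S$ is resolved by the Koszul complex of a projective module $Q$ of rank at most $k$. Choose $Q'$ such that $Q\oplus Q'$ is free of rank $2k$. Tensor the Koszul complex with the symmetric algebras of the contractible complexes $Q'\to Q'$ in degrees $(-2,-1)$, $Q\to Q$ in degrees $(-3,-2)$, and so on, alternately. This gives a resolution on $O$ with $2k$ antighosts in each degree.

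Now run Tate's construction on $M$. Let $\chi$ be as in Lemma~\ref{lem:restriction}. The module $\Gamma_{I_S}$ is generated by $b_1=3k+1$ sections: $\chi$ times the $2k$ generators on $O$, and $1-\chi$ times $k+1$ generators of $\Gamma(L)$.

For $n\ge2$, functions act on $H_n$ through $C^\infty(S)$. By Lemma~\ref{lem:restriction}, $H_n$ does not change under restriction to $O$. Part (1), applied on $O$ to any continuation of the resolution constructed so far, shows that $b_n=2kn+\sum_{i<n}b_i$ generators suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(1) Suppose that a resolution has been constructed on $\Sigma_1\sqcup\dots\sqcup\Sigma_{n-1}$. Applying Lemma~\ref{lem:size}(1) to any continuation, we see that $H_n$ is generated by at most $m_n\le|\Sigma_n|$ elements. So the construction can be continued on $\Sigma_n$. Theorem~\ref{thm:existence} then provides the charge.

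(2) Combine Lemma~\ref{lem:size}(1) with Proposition~\ref{prop:comparison}(b).

(3) An isotopy $\Phi_t$ of $X$ induces an isotopy $\bar\Phi_t$ of $P$. If $\Phi_t$ is generated by $\lambda_t$, then $\bar\Phi_t$ is generated by $\pr\lambda_t$. By~\eqref{eq:equivariance}, equivalent charges have equivalent ideals.

Conversely, let $F_t$ be an isotopy of $P$ with $F_1(I_\Omega)=I_{\Omega'}$. Extend it to $X$ by fixing the ghosts and antighosts. The extension is an isotopy of $X$, and if $F_t$ is Hamiltonian, it is Hamiltonian with the same generator. Now $F_1\Omega$ is a BRST charge of $I_{\Omega'}$. By (2), $gF_1\Omega=\Omega'$ for a gauge transformation $g$. The required isotopy is $g_tF_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
For the spectrum $\Sigma^U$, the cardinal $m_n$ involves only the $U_k$ with $k<n$. So $U$ can be chosen inductively to make $\Sigma^U$ $b$-large. Apply Theorem~\ref{thm:global} with the sequence of Lemma~\ref{lem:size}(2).

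For submanifolds, use the sequence of Lemma~\ref{lem:size}(3) and the spectrum with $|\Sigma_n|=2m_n+\dim M+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Theorem~\ref{thm:global}(1) gives a BRST charge of $\mathcal I$ on $\Sigma$. Its restriction $\Omega_y$ has ideal $\mathcal I_y$, and
\[
H^{-i}(T,\delta_{\Omega_y})=\Tor_i^{P_B}(P_B/\mathcal I,P).
\]
So all the $\Omega_y$ are proper exactly when the family is flat. For the same reason $\mathcal I_{y_0}$ has size at most $b$. By Theorem~\ref{thm:global}(2), a gauge transformation takes $\Omega_{y_0}$ to the prescribed charge. Apply it to the whole family.
\end{proof}

\begin{remark}\label{rem:sharp}
Properness cannot be omitted. Let $I\ne P$ and $U\neq\emptyset$, and regard $\Omega$ itself as a charge on $\Sigma^U$. It has the same ideal as $\Omega^U$. However, the cocycles $p_u$ are not exact for $\delta_\Omega$. So this charge is not proper, and no automorphism takes it to $\Omega^U$.
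\end{remark}

\section{An example}\label{sec:example}

We let two Legendrian lines pass through each other. On $\R^3$ with the contact form $dz-y\,dx$, the Jacobi bracket is
\[
\{f,g\}=f_xg_y-f_yg_x+(f-yf_y)g_z-(g-yg_y)f_z .
\]
The lines $\{y=z=0\}$ and $\{x=0,\ z=t\}$ are Legendrian. They meet exactly when $t=0$.

At $t=0$ their union has the ideal $(z,xy)$. These two generators commute and form a regular sequence, so $\Omega=z\xi^1+xy\,\xi^2$ is a BRST charge. In weight one, $X/K$ is the Koszul complex of the commuting operators
\[
D_1=y\partial_y-1,\qquad D_2=y\partial_y-x\partial_x
\]
on $C^\infty(\R^2)/(xy)$. There we have
\[
(D_1+1)(D_1+1-D_2)=xy\,\partial_x\partial_y=0 .
\]
So the identity lies in the ideal generated by $D_1$ and $D_2$, and the BFV-complex is acyclic. By Theorem~\ref{thm:formal}, every flat formal deformation of the reduced Legendrian node is Hamiltonian. In particular, the crossing is not a flat deformation of this ideal.

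The crossing is described instead by the coisotropic ideal $\mathcal I=(y,z)\cdot(x,z-t)$ of $\R^3\times\R$. By Hadamard's lemma, it is the vanishing ideal of two transversal planes, and $t$ is a coordinate on each of them. So the family is flat. Its special fiber
\[
\mathcal I_0=(xy,\ yz,\ xz,\ z^2)
\]
has an embedded point. The module $\mathcal I_0/\mathcal I_0^2$ needs four generators at the origin and two at the other points of the lines, so it is not free. Hence no Koszul complex resolves $\mathcal I_0$, and every BFV-complex of $\mathcal I_0$ has ghosts of degree two.

By Corollary~\ref{cor:families}, the crossing is a smooth path of proper MC elements in a BFV-complex of $\mathcal I_0$. Its tangent class in $H^1(\g)$ is not zero. Otherwise, by Theorem~\ref{thm:formal}, there would be a vector field $V$ with $V(xz)\in\mathcal I_0$ and $V(z^2)+z\in\mathcal I_0$. Looking at linear terms at the origin, the first condition gives $V(z)|_0=0$ and the second gives $V(z)|_0=-\frac12$.

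\appendix

\section{Generating families of a module}

Let $(z_a)_{a\in Z}$ be a family in an $A$-module $H$. A \emph{move} consists in choosing $E\subset Z$ and adding to each $z_a$, for $a\in E$, a finite $A$-linear combination of the $z_b$ with $b\notin E$. The inverse of a move is a move.

\begin{lemma}\label{lem:moves}
Two generating families $z$ and $z'$ of $H$, indexed by $Z$, are connected by finitely many moves in each of the following cases:
\begin{enumerate}
\item[(a)] for every $a$, either $z_a=0$ or $z'_a=0$;
\item[(b)] $A=C^\infty(M)$, the module $H$ is generated by $m$ elements, and $|Z|>2m+\dim M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a subfamily generates $H$, one move replaces all the other entries by arbitrary elements. Hence two moves connect $z$ to $z'$ whenever they have generating subfamilies on disjoint sets of indices. This proves (a).

In (b), suppose first that $Z$ is infinite. Both families have generating subfamilies of cardinality less than $|Z|$. One move copies that of $z$ onto a set of indices disjoint from both, and we are done.

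Now let $|Z|=r$ be finite. We claim that if $r>m+\dim M$, moves can make any prescribed $m$ entries generate $H$. Applied to the first $m$ entries of $z$ and the last $m$ entries of $z'$, this proves (b).

We prove the claim for the first $m$ entries, by induction on $m$. The case $m=0$ is trivial. Let $h_1,\dots,h_m$ generate $H$, and let $H'$ be the span of $h_2,\dots,h_m$. Write
\[
z_i\equiv c_ih_1\bmod H',\qquad h_1=\sum_i a_iz_i .
\]
Then $u=1-\sum a_ic_i$ annihilates $H/H'$, and $c_1,\dots,c_r,u$ have no common zero. For real constants $s_i,t_i$ consider the functions
\[
c_i+s_ic_1+t_iu,\qquad i=2,\dots,r .
\]
Their common zeros in $M\times\R^{2(r-1)}$ lie over the open set where $(c_1,u)\ne0$. There they form a submanifold of dimension $\dim M+r-1<2(r-1)$. By Sard's theorem, for suitable constants these functions have no common zero on $M$, so they generate the unit ideal.

After the move $z_i\mapsto z_i+s_iz_1$, for $i\ge2$, the entries $z_2,\dots,z_r$ therefore generate $H/H'$. A second move gives $z_1\equiv h_1\bmod H'$. Now $H/Az_1$ is generated by $m-1$ elements, and the inductive hypothesis applies to $z_2,\dots,z_r$.
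\end{proof}

\section{A Darboux lemma}

The following lemma is a version, for arbitrary ghost spectra, of the uniqueness of lifted brackets in~\cite{He,Sc1,LTV}. Let $G$ be the contraction bracket on $X$, that is, the bracket obtained when that of $P$ is replaced by zero.

\begin{lemma}\label{lem:darboux}
Let $\Pi$ be a continuous graded Poisson bracket on the algebra $X$, of degree $0$ and weight $-1$. Suppose that
\[
(\Pi-G)(\N_k,\N_l)\subset\N_{k+l}\quad(k,l\ge0),\qquad \Pi(f,g)\equiv\{f,g\}\bmod\N_1\quad(f,g\in P).
\]
Then there is an isomorphism $\varphi:(X,\Pi)\to(X,\{-,-\})$ of topological graded Poisson algebras, preserving weights, with $(\varphi-\id)\N_k\subset\N_{k+1}$ for all $k$.
\end{lemma}

\begin{proof}
We write the formulas for even variables; in general the signs are given by the Koszul rule. Say that an operation has \emph{order $m$} if it raises the number of ghosts by exactly $m$. Thus $G$ has order $-1$. For a derivation $W$ put
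\[
d_GW(x,y)=G(Wx,y)+G(x,Wy)-WG(x,y).
\]

Let $D$ be the component of lowest order $m\ge0$ of $\Pi-\{-,-\}$. It is a continuous skew biderivation. The difference of the two Jacobi identities gives, in order $m-1$,
\begin{equation}\label{eq:cocycle}
\sum_{\text{cyclic}}\Bigl(G(x,D(y,z))+D(x,G(y,z))\Bigr)=0 .
\end{equation}
For $f,g\in P$ this says that $G(z,D(f,g))=0$ for all $z$, so $D(f,g)\in P$. Hence $D(P,P)=0$, by the order if $m>0$ and by hypothesis if $m=0$.

Let $\partial_a=G(-,p_a)$ and $\partial^a=G(\xi^a,-)$ be the derivatives with respect to $\xi^a$ and $p_a$. Define a continuous derivation of order $m+1$, degree $0$ and weight $0$ by
\[
W_Dx=\sum_aD(x,p_a)\xi^a .
\]
The Leibniz rule gives
\begin{align*}
d_GW_D(x,y)={}&\sum_a\bigl[G(D(x,p_a),y)+G(x,D(y,p_a))-D(G(x,y),p_a)\bigr]\xi^a\\
&+\sum_a\bigl[D(x,p_a)\partial^ay+D(p_a,y)\partial^ax\bigr].
\end{align*}
By~\eqref{eq:cocycle} with $z=p_a$, the first square bracket equals
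\[
\partial_aD(x,y)-D(\partial_ax,y)-D(x,\partial_ay).
\]
The operator $\sum_a\xi^a\partial_a$ counts the ghosts, so
\begin{align*}
d_GW_D(x,y)=mD(x,y)&+\sum_a\bigl[D(x,p_a)\partial^ay+D(x,\xi^a)\partial_ay\bigr]\\
&+\sum_a\bigl[D(p_a,y)\partial^ax+D(\xi^a,y)\partial_ax\bigr].
\end{align*}

A continuous derivation vanishing on $P$ obeys the chain rule in the ghosts and antighosts. Therefore $d_GW_D(f,y)=(m+1)D(f,y)$ for $f\in P$. It follows that
\[
D'=D-\frac{d_GW_D}{m+1}
\]
is $P$-bilinear. It has order $m$ and satisfies~\eqref{eq:cocycle}, so the same formula gives $d_GW_{D'}=(m+2)D'$. Thus
\[
D=d_GW,\qquad W=\frac{W_D}{m+1}+\frac{W_{D'}}{m+2}.
\]

The bracket $e^W\Pi(e^{-W}-,e^{-W}-)$ equals $\Pi-D$ up to terms of order greater than $m$. So it agrees with $\{-,-\}$ through order $m$. Repeat the argument. The orders of the derivations $W$ increase, so the product of their exponentials converges to the required $\varphi$.
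\end{proof}

\end{document}
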